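# Existence and absence of Stoner ferromagnetism in a thermal pseudospin-1/2 Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a continuum pseudospin-1/2 Bose gas with finite-range repulsion can be an easy-axis ferromagnet without being condensed. We treat the exact Gibbs state, with full Bose statistics, at any fugacity $z<1$. Hard spheres with a small intra-spin diameter are ferromagnetic when $z(a_{\uparrow\downarrow}/\lambda)^3$ is large and unpolarized when it is small. Here $a_{\uparrow\downarrow}$ is the inter-spin scattering length and $\lambda$ the thermal wavelength. For smooth potentials of long but finite range, in two and three dimensions, the Stoner criterion itself implies long-range order. Without intra-spin repulsion, the mean-field condition for order is asymptotically sharp, and the weak-coupling ferromagnet of Hartree-Fock theory is not an equilibrium state. One-particle, pair and transverse-spin correlations decay exponentially throughout.

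---

Can a Bose gas order magnetically before it condenses? For a pseudospin-1/2 gas with contact couplings $g$ and $g_{\uparrow\downarrow}$, Radić, Natu and Galitski [1] answered yes within the random phase approximation (RPA) and Hartree-Fock (HF) theory; see also [2,3]. They found a normal easy-axis ferromagnet for $g_{\uparrow\downarrow}>2g$ and an easy-plane one for $g_{\uparrow\downarrow}<0$. Later work put such predictions in doubt. The attractive gas was found to separate into normal and superfluid regions [4]. For spin 1, a renormalization-group study left the question open [5], and How and Yip concluded that a dilute gas has no stable normal magnet [6]. Path-integral simulations of hard spheres have focused on the condensed regime [7]. Transitions between uncondensed phases are known for interactions of infinite range [8].

Here we establish the easy-axis phase at finite range, with no approximation. The table collects our results, all for fugacity $z<1$.

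| Interaction | Condition | Exact Gibbs state |
|---|---|---|
| Hard spheres, 3D | $z(a_{\uparrow\downarrow}/\lambda)^3$ large, intra-spin diameter small | Normal ferromagnet |
| Hard spheres, 3D | $z(a_{\uparrow\downarrow}/\lambda)^3$ small | Unpolarized |
| Smooth, long finite range, 2D or 3D | Mean-field theory favors polarization | Normal ferromagnet |
| The same, without intra-spin repulsion | Mean-field theory favors no polarization | Magnetization tends to zero as the range grows |

The closest rigorous work concerns the Widom-Rowlinson mixture. Its demixing is proved for classical particles [9,10] and for quantum particles with Boltzmann statistics [11]. For Bose statistics, Suhov and Stuhl [12] expected a transition at $z$ close to 1, and we know of no earlier proof. We find order for large diameters and exclude it for small ones. Our use of percolation follows [10], our coarse graining follows [13], and our collision estimates are in the spirit of [15]. Theorem 2(a) has a counterpart for lattice Ising models [14].

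***Model and Stoner ferromagnetism.—*** Consider bosons with spin $\sigma=\uparrow,\downarrow$, also written $\pm1$, in a cube $\Lambda\subset\mathbb R^d$ with Dirichlet walls:

$$
H=\sum_i\frac{\mathbf p_i^2}{2m}+\sum_{i<i'}v_{\sigma_i\sigma_{i'}}(\mathbf r_i-\mathbf r_{i'}),\qquad v_{\uparrow\uparrow}=v_{\downarrow\downarrow}=u,\quad v_{\uparrow\downarrow}=w, \tag{1}
$$

where $0\le u\le w$. Both spins have fugacity $z=e^{-\alpha}$, with $\alpha=-\mu/k_BT>0$. We measure lengths in units of $\lambda=(2\pi\hbar^2/mk_BT)^{1/2}$ and energies in units of $k_BT$.

Let $M=N_\uparrow-N_\downarrow$, and let $\mathcal M_-$ and $\mathcal M_+$ be the lower and upper limits of $\langle M^2\rangle^{1/2}/|\Lambda|$ as $\Lambda$ grows. The gas is ferromagnetic if $\mathcal M_->0$.

**Theorem 1.** *Let $d=3$, and let $u$ and $w$ be hard cores of diameters $a$ and $b=a_{\uparrow\downarrow}$, with $0\le a\le b$. There are universal constants $c_0,C_0>0$ such that, for every $z<1$:*

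*(a) if $zb^3\ge C_0$ and $z(a+a^3)\le c_0$, then $\mathcal M_->0$;*

*(b) if $zb^3\le c_0$, then $\mathcal M_+=0$.*

For integrable potentials put $U=\int u$ and $W=\int w$. One ideal component at fugacity $e^{-x}$ has pressure, density and susceptibility

$$
p(x)=\mathrm{Li}_{d/2+1}(e^{-x}),\qquad n(x)=-p'(x),\qquad \chi(x)=p''(x).
$$

With $x_\sigma>0$ and $n_\sigma=n(x_\sigma)$, the mean-field pressure is

$$
\mathcal P(x_\uparrow,x_\downarrow)=\sum_\sigma\Big[p(x_\sigma)+(x_\sigma-\alpha)n_\sigma-\frac U2n_\sigma^2\Big]-Wn_\uparrow n_\downarrow. \tag{2}
$$

This is the easy-axis HF functional of [1] when $W=g_{\uparrow\downarrow}$ and $U=2g$. The factor 2 comes from exchange at zero range.

The unpolarized solution is the root of $x_0=\alpha+(U+W)n_0$, where $n_0=n(x_0)$. Its pressure is $\mathcal P_0=2p(x_0)+(U+W)n_0^2$. Along $n_\sigma=n_0+\sigma t$, the second derivative of $\mathcal P$ at $t=0$ is $2[W-U-1/\chi(x_0)]$. Hence $\sup\mathcal P>\mathcal P_0$ whenever the Stoner criterion holds:

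$$
(W-U)\,\chi(x_0)>1. \tag{3}
$$

**Theorem 2.** *Let $d=2$ or $3$, $u(\mathbf r)=R^{-d}u_1(\mathbf r/R)$ and $w(\mathbf r)=R^{-d}w_1(\mathbf r/R)$. Assume that $0\le u_1\le w_1$ are continuous, even and supported in the unit ball, that $u_1(0)<w_1(0)$, and that $u_1+w_1$ has a nonnegative Fourier transform. Fix $z<1$.*

*(a) If $\sup\mathcal P>\mathcal P_0$, in particular if (3) holds, then $\mathcal M_->0$ for every sufficiently large finite $R$.*

*(b) If $u=0$ and $(x_0,x_0)$ is the only maximizer of $\mathcal P$, then $\mathcal M_+\to0$ as $R\to\infty$.*

Condition (3) can be met for every $z<1$ and every ratio $W/U>1$. With $s=(W+U)/(W-U)$, it suffices that $(W-U)z\ge e^s$. Indeed, the left side of (3) then exceeds both $(x_0-\alpha)/s$ and $e^{s-(x_0-\alpha)}$, and one of these is at least 1.

***Loop representation.—*** We use Ginibre's form of the Feynman-Kac formula [16]. A *loop* $\omega$ is a closed path of integer duration $j$, based at $\omega(0)$. Its $j$ pieces of unit duration are its *legs*, one for each particle.

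Let $\nu_x$ be the measure under which the base point is uniform, the duration has weight $e^{-jx}j^{-d/2-1}$, and the shape is a Brownian bridge. Per unit volume, the integrals of $1$, $j$ and $j^2$ are $p(x)$, $n(x)$ and $\chi(x)$. Write $\nu=\nu_\alpha$.

The ideal gas consists of one Poisson process of intensity $\nu$ for each spin, restricted to loops inside $\Lambda$. We denote its average by $\mathbb E$. The Gibbs state has the extra weight $e^{-E}$, where $E$ is the time integral of $v$ summed over pairs of distinct legs. Below, $c$ and $C$ are positive constants that may change from line to line. We need four facts.

*(i) Domination.* The joint density of distinct loops $\omega_i$ with given spins is $\langle e^{-\Delta E}\rangle\prod_i\nu(d\omega_i)$, where $\Delta E\ge0$ is the energy needed to insert them. It is therefore at most $\prod_i\nu(d\omega_i)$. This stays true if some loops are forbidden.

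*(ii) Ising structure.* Write $v_{\sigma\sigma'}=K-\sigma\sigma'J$, with $K=(w+u)/2$ and $J=(w-u)/2$. Given the loops, their spins form an Ising ferromagnet, and $M=\sum_\omega j_\omega\sigma_\omega$. The coupling $J_{\omega\omega'}$ is the time integral of $J$, summed over one leg from each loop. Conditionally on the loops,

$$
\mathrm{Prob}(\omega\leftrightarrow\omega')\le\langle\sigma_\omega\sigma_{\omega'}\rangle\le\sum_{\text{paths}}\ \prod_{\text{steps}}\tanh J_{\omega_i\omega_{i+1}}. \tag{4}
$$

The left side is the connection probability when bonds are open independently with probabilities $\tanh J_{\omega\omega'}$ [17]. The sum on the right is over self-avoiding paths from $\omega$ to $\omega'$ [18].

For hard spheres, call two loops *linked* if their legs come within $b$ at equal times. Then $\tanh J_{\omega\omega'}$ is the indicator of a link, and each cluster of linked loops carries one independent spin.

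*(iii) Peierls argument.* Let the sites of a cube in $\mathbb Z^d$ be good or bad, and suppose that any $q$ given sites are all bad with probability at most $\varepsilon^q$. For small $\varepsilon$, any two sites in the central half of the cube are joined by a nearest-neighbor path of good sites with probability at least $1/2$.

Indeed, they are otherwise separated by a set of bad sites that is connected when diagonal steps are allowed [19]. If this set has $q$ sites, it lies within $Cq$ of one of the two. There are at most $C^q$ such sets.

*(iv) Collisions in 3D.* The increments of a bridge of duration $j$ are $\xi(t+s)-\xi(t)-s\xi(j)/j$, with $\xi$ a Brownian motion. So over a time $h\le1$, the diameter of the path has $k$th moment at most $C_kh^{k/2}$, uniformly in $j$.

For $r>0$, cut every leg into $\lceil r^{-2}\rceil$ pieces of equal duration. Let $X_r(\omega)=12\pi\sum(r^3+\mathrm{diam}^3)$, summed over all pieces. Two simultaneous pieces come within $r$ only if their relative position lies in a ball whose radius is $r$ plus their two diameters. Hence the base points of $\omega'$ that bring it within $r$ of $\omega$ fill a volume at most

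$$
T_r(\omega,\omega')=j'X_r(\omega)+jX_r(\omega'),\qquad \big(\overline{X_r^k}\big)^{1/k}\le C_k\,j\,(r+r^3). \tag{5}
$$

The bar averages over shapes at fixed $j$. By (i) and $n(\alpha)\le\zeta(3/2)z$, a given loop $\omega$ with $j=1$ comes within $r$ of some loop of the gas with probability at most

$$
Cz\,[X_r(\omega)+r+r^3]. \tag{6}
$$

These facts turn the RPA formula, taken at the bare fugacity, into an upper bound. Integrating $J_{\omega\omega'}$ over one base point gives $jj'(W-U)/2$. Summing the paths in (4) with the help of (i), we get

$$
\frac{\langle M^2\rangle}{|\Lambda|}\le\frac{2\chi(\alpha)}{1-(W-U)\chi(\alpha)} \tag{7}
$$

whenever the denominator is positive.

For hard spheres, each step is bounded by the kernel $T_b$. On square-integrable functions of the shape, with measure $2\nu$ per unit volume, its norm is at most $2\|j\|\,\|X_b\|\le C(b+b^3)\chi(\alpha)$. So (7) holds with $C(b+b^3)$ in place of $W-U$.

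***Condensation and pairing.—*** Every state considered here is normal, by a standard argument [16]. An off-diagonal correlation is obtained by inserting open paths into the loop gas, and dropping their nonnegative energy gives an upper bound. Thus

$$
\langle\psi^\dagger_\sigma(\mathbf r)\psi_\sigma(0)\rangle\le G(r)=\sum_{j\ge1}z^jj^{-d/2}e^{-\pi r^2/j}\le n(\alpha/2)\,e^{-\sqrt{2\pi\alpha}\,r}.
$$

The correlations of the pair field $\psi_\uparrow\psi_\downarrow$ and of the transverse spin $\psi_\uparrow^\dagger\psi_\downarrow$ involve one open path of each spin. They are at most $G(r)^2$ for $r>0$.

***Ferromagnetism of hard spheres.—*** We prove Theorem 1(a). We may assume $b\ge1$ and $a\le b/6$, by taking $C_0$ large and $c_0$ small. After the sum over spins, a configuration in which all legs stay $a$ apart has weight $2^{\#\text{clusters}}$.

Divide space into cubic cells of side $b/3$. Let $S_i$ be the set of loops with $j=1$ that stay in the central cube of side $b/6$ of cell $i$. Its measure is $V=\nu(S_i)\ge czb^3$. Call the cell good if the configuration contains a loop of $S_i$. Such loops in cells sharing a face are linked, because $\sqrt6\,b/3<b$.

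Fix $q$ cells in $\Lambda$. Let $Z'$ and $\langle\cdot\rangle'$ refer to the gas with their sets $S_i$ forbidden, so that all $q$ cells are bad with probability $Z'/Z$. For a configuration of this gas, let $f_i$ be the fraction of $S_i$ that stays $a$ away from all legs. Let $Q$ count the clusters that come within $b$ of the $q$ cells.

Insert at most one loop from each $S_i$. The inserted loops stay $a$ apart, and they lower the number of clusters by at most $Q$. Jensen's inequality and $\ln(1+Vf)\ge f\ln(1+V)$ give

$$
\ln\frac Z{Z'}\ge\ln\Big\langle2^{-Q}\prod_i(1+Vf_i)\Big\rangle'\ge\sum_i\langle f_i\rangle'\ln(1+V)-\langle Q\rangle'\ln2. \tag{8}
$$

Averaging (6) over $S_i$ yields $\langle1-f_i\rangle'\le Cz(a+a^3)\le1/2$.

To bound $Q$, consider the legs that come within $b$ of one cell. Those of diameter at most $b$ start within $2b$ of it. This region is covered by $C$ sets of diameter less than $b$, so these legs belong to at most $C$ clusters. By (i), the legs of diameter $\Delta>b$ have mean number at most $C\sup_j\overline{(b+\Delta)^3\mathbf 1_{\Delta>b}}\le C$. Therefore $\langle Q\rangle'\le Cq$, and

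$$
Z'/Z\le\big[C(1+czb^3)^{-1/2}\big]^q .
$$

For large $zb^3$, fact (iii) applies. Any two central cells then contain loops of one cluster with probability at least $1/2$, so $\mathcal M_-\ge cb^{-3}$. ∎

***Absence of order in the dilute gas.—*** We prove Theorem 1(b). If $z\le1/2$, then $(b+b^3)\chi(\alpha)\le2(c_0^{1/3}+c_0)$, and (7) applies. So let $z>1/2$, which makes $b$ small.

The bound (7) fails as $z\to1$, because long loops make $\chi(\alpha)$ diverge. We show that these loops are suppressed by the short loops of opposite spin that must avoid them.

*Step 1: screening.* A *probe* is a loop with $j=1$, diameter at most 1 and $X_b\le c_1$. By (5), a fixed fraction of the shapes with $j=1$ are probes when $b$ is small. By (6), we can fix $c_1$ so that a given probe is linked to the gas with probability at most $1/2$.

Let $\Gamma$ be a finite set of $\uparrow$ loops. Let $S_1,S_2,\dots$ be sets of probes in $\Lambda$ linked to $\Gamma$, with $\nu(S_i)\le1$ and no links between different sets. Let $Z_\Gamma$ be the partition function with all $\downarrow$ loops linked to $\Gamma$ forbidden. Inserting at most one $\downarrow$ probe from each $S_i$, as in (8), gives $\ln(Z/Z_\Gamma)\ge\frac12\sum_i\ln[1+\nu(S_i)]$. By (i), the density of $\Gamma$ relative to $\prod\nu$ is at most

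$$
Z_\Gamma/Z\le\exp\Big[-\tfrac14\sum_i\nu(S_i)\Big]. \tag{9}
$$

The probes that lie within $b$ of a given point at a given time have measure at least $cb^3$.

The probes linked to a given leg have measure at least $cb$. To see this, let $\tau$ be the time a probe spends within $b$ of the leg. Integration over base points gives $\int\tau\,d\nu\ge cb^3$ and

$$
\int\tau^2d\nu\le Cb^3\int_0^1\min\{1,\,b^3[h(1-h)]^{-3/2}\}\,dh\le Cb^5 .
$$

The Cauchy-Schwarz inequality gives the claim.

*Step 2: big loops.* Put $D=b^{-4}$ and $N=\lceil b^{-3/2}\rceil$. A leg is *slow* if its diameter is at most 1. A loop is *big* if its diameter exceeds $D$, or if it has $N$ slow legs whose starting points are mutually at least 6 apart. All other loops are *small*.

Within $2D$ of any point of a big loop there are sets $S_i$ as in Step 1 with

$$
\sum_i\nu(S_i)\ge cb^{-1/2}. \tag{10}
$$

If the diameter exceeds $D$, use $cD$ points of the loop that are within $D$ of the given point and mutually 6 apart. Each contributes $cb^3$. Otherwise use the $N$ slow legs, each of which contributes $cb$.

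*Step 3: small loops.* A loop of duration $j$ is small with probability at most $CN/j$. Indeed, the law of its first $\lfloor j/2\rfloor$ legs has density at most $2^{3/2}$ relative to free Brownian motion. Free legs are slow independently, so at least $cj$ of them are slow, except with probability $C/j$.

In a small loop, the slow legs start in fewer than $N$ balls of radius 6. At least $(cj)^2/N$ ordered pairs of them then start within distance 12. The mean number of such pairs is at most $Cj\sum_{i\ge0}(1+i)^{-3/2}\le Cj$. Markov's inequality gives the claim.

Together with (5) for $k=8$ and Hölder's inequality, this yields

$$
\|j\mathbf 1_{\rm small}\|^2+b^{-2}\|X_b\mathbf 1_{\rm small}\|^2\le C\sum_jj^{-1/2}\min(1,N/j)^{3/4}\le C\sqrt N .
$$

Restricted to small loops, $T_b$ thus has norm at most $Cb\sqrt N\le Cb^{1/4}$, uniformly in $z$.

*Step 4: no percolation.* Divide space into blocks of side $60D$. A *chain* is a sequence of distinct loops, each linked to the next. Call a block *open* if

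- a big loop visits it or one of its 26 neighbors, or
- it is visited by the first loop of a chain of 53 small loops.

Take $q$ blocks, at least five block lengths from the walls, whose lattice coordinates agree modulo 5. Chains of 53 small loops starting in different ones are disjoint. By (i) and Step 3, all $q$ have such chains with probability at most $(CD^3b^{52/4})^q=(Cb)^q$.

If all $q$ neighborhoods are visited by big $\uparrow$ loops, then a set $\Gamma$ of at most $q$ such loops visits them all. The loops visiting these neighborhoods have measure at most $CqD^3$. By (9) and (10), this event has probability at most

$$
\sum_{i\le q}\frac{(CqD^3)^i}{i!}\,e^{-cqb^{-1/2}}\le\big(CD^3e^{-cb^{-1/2}}\big)^q .
$$

The same bound holds for $\downarrow$ loops. Among any $q$ open blocks, at least $q/375$ agree modulo 5 and are open for the same one of these three reasons. So $q$ given blocks away from the walls are all open with probability at most $\varepsilon^q$, where $\varepsilon\to0$ as $b\to0$.

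Suppose that one cluster visits blocks $B$ and $B'$, and follow a chain from $B$ to $B'$. Any 53 consecutive small loops span less than $54D$. Hence every block that the chain visits is open, except perhaps $B'$ and its neighbors. There are at most $26^q$ paths of $q$ steps from $B$. For small $b$, the connection probability $P_{BB'}$ therefore decays exponentially in the smaller of the distances from $B$ to $B'$ and to the walls.

By (i), the number of particles in a block has a fourth moment bounded independently of $\Lambda$. Hence $\langle M^2\rangle\le\mathrm{const}\sum_{B,B'}P_{BB'}^{1/2}=o(|\Lambda|^2)$. ∎

***The Stoner criterion at finite range.—*** We prove Theorem 2(a). The idea is that a region whose loops are too weakly coupled to percolate can attain only the pressure $\mathcal P_0$. Such regions are rare if a polarized state does better. The next lemma makes this comparison local.

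**Lemma.** *Let $S_1,\dots,S_q$ be disjoint sets of loops in $\Lambda$, with union $S$. Let $A_i$ be an event determined by the loops in $S_i$, and let $E_i$ be the energy of these loops alone. Take any Poisson trial gas on $S$. Let $\mathcal D$ be its relative entropy with respect to the ideal gas on $S$. Let $\mathcal E$ be its mean energy, including its interaction with an independent ideal gas of loops outside $S$. Then*

$$
\mathrm{Prob}(A_1\cap\dots\cap A_q)\le e^{\mathcal D+\mathcal E}\prod_i\mathbb E\big[\mathbf 1_{A_i}e^{-E_i}\big]. \tag{11}
$$

*Proof.* Let $Y=\mathbb E e^{-E_{\rm out}}$, where $E_{\rm out}$ is the energy of the loops outside $S$. Dropping the interactions between different sets gives $\mathbb E[e^{-E}\prod\mathbf 1_{A_i}]\le Y\prod\mathbb E[\mathbf 1_{A_i}e^{-E_i}]$. Next apply Jensen's inequality with the product of the trial gas and the Gibbs state of the outside loops. By (i), the latter has at most the ideal density, so $\mathbb Ee^{-E}\ge Ye^{-\mathcal D-\mathcal E}$. Divide the two bounds. ∎

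Fix $x_\uparrow,x_\downarrow$ with $\mathcal P(x_\uparrow,x_\downarrow)>\mathcal P_0$. Fix $\rho\in(0,1/5]$ and $J_*>0$ such that $J(\mathbf r)\ge J_*R^{-d}$ for $r\le5\rho R$. A *cell* is now a cube of side $\rho R$, and a *block* is a cube of side $\ell R$ made of cells. We use only blocks at least $R$ from the walls.

A loop is *tame* if $j\le k$ and its diameter is at most $\rho R$. Tame loops based in one cell, or in cells sharing a face, have $J_{\omega\omega'}\ge J_*R^{-d}$. For $\delta\in(0,1/2)$, put

$$
\varepsilon=\delta+\ell^{-1}+\sum_{j>k}e^{-j\min(\alpha,x_\uparrow,x_\downarrow)}+o(1),
$$

where $o(1)$ refers to $R\to\infty$ at fixed $\delta,k,\ell$. In Step 1, $C$ is independent of $\delta,k,\ell$ and $R$.

*Step 1: subcritical blocks are rare.* Let $\mathsf J$ be the matrix $(J_{\omega\omega'})$ of the tame loops based in a block $B$, with zero diagonal. Call $B$ *subcritical* if the largest eigenvalue of $\mathsf J$ is at most $1+\delta$.

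Testing with the indicator vector of a cell shows that each cell of a subcritical block holds at most $1+2R^d/J_*$ tame loops. So the block holds $N\le C|B|$ of them.

Let $\mathsf A$ be the positive part of $\frac{1-\delta}{1+\delta}\mathsf J$. Then $0\le\mathsf A\le1-\delta$ and $\frac12\sigma\cdot\mathsf J\sigma\le\frac12\sigma\cdot\mathsf A\sigma+\delta N$. A Hubbard-Stratonovich transformation and $\cosh y\le e^{y^2/2}$ give

$$
2^{-N}\sum_\sigma e^{\sigma\cdot\mathsf J\sigma/2}\le e^{\delta N}\det(1-\mathsf A)^{-1/2}\le e^{\delta N+\mathrm{Tr}\,\mathsf A/(2\delta)}\le e^{C\varepsilon|B|}. \tag{12}
$$

The last step uses $\mathrm{Tr}\,\mathsf A\le(N\,\mathrm{Tr}\,\mathsf J^2)^{1/2}=O(R^{d/2})$, which holds because the entries of $\mathsf J$ are $O(R^{-d})$.

For the spin-independent energy, let $\varphi$ equal $2n_0$ on the concentric cube $B^+$ of side $(\ell+4)R$ and vanish elsewhere. On all $\mathcal N\le kN$ legs, $K*\varphi=(U+W)n_0=x_0-\alpha$. Since $K$ is positive definite, at every time

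$$
\tfrac12\sum_{i,i'}K(\mathbf r_i-\mathbf r_{i'})\ge\sum_i(K*\varphi)(\mathbf r_i)-\tfrac12\!\int\!\varphi\,(K*\varphi)\ge(x_0-\alpha)\mathcal N-(U+W)n_0^2|B^+| .
$$

The terms $i=i'$, and the terms in $J$ within single loops, contribute only $O(1)$ as $R\to\infty$. The Poisson formula gives $\ln\mathbb Ee^{-(x_0-\alpha)\mathcal N}\le|B|[2p(x_0)-2p(\alpha)+C\varepsilon]$. Combining these bounds with (12), we obtain

$$
\ln\mathbb E\big[\mathbf 1_{\rm subcritical}\,e^{-E_B}\big]\le|B|\,[\mathcal P_0-2p(\alpha)+C\varepsilon]. \tag{13}
$$

Apply the lemma to the tame loops based in $q$ blocks, with trial intensities $\nu_{x_\sigma}$. Per unit volume, the contributions to $\mathcal D+\mathcal E$ are as follows.

- The relative entropy is at most $\sum_\sigma[p(\alpha)-p(x_\sigma)-(x_\sigma-\alpha)n_\sigma]$.
- The trial legs have density at most $n_\sigma$ everywhere. Their energy is at most $\frac U2(n_\uparrow^2+n_\downarrow^2)+Wn_\uparrow n_\downarrow+o(1)$, where $o(1)$ covers pairs within one loop.
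- Outside loops that are not tame have leg density at most $C\varepsilon$, and contribute at most $C\varepsilon$.
- Tame outside loops reach only trial loops based within $3R$ of a block boundary, and contribute at most $C/\ell$.

Thus $\mathcal D+\mathcal E\le q|B|[2p(\alpha)-\mathcal P(x_\uparrow,x_\downarrow)+C\varepsilon]$. By (11) and (13), all $q$ blocks are subcritical with probability at most

$$
\exp\big\{-q|B|\,[\mathcal P(x_\uparrow,x_\downarrow)-\mathcal P_0-C\varepsilon]\big\}\le e^{-cqR^d}.
$$

The last inequality holds for large $R$ once $\delta$ is small and $k,\ell$ are large. We fix these three parameters from now on.

*Step 2: sparse cells are rare.* Let $V\ge cR^d$ be the ideal mean number of tame loops with $j=1$ based in a cell. Call the cell *sparse* if it has fewer than $\theta V$ of them, where $\theta<1$. In the ideal gas this has probability at most $e^{-V(\theta\ln\theta-\theta+1)}$.

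Apply the lemma to these loops in $q$ cells, with trial intensity $t\nu$. Then $\mathcal D=qV(t\ln t-t+1)$ and $\mathcal E\le2Wn(\alpha)\,tqV$. Choose $t=e^{-2Wn(\alpha)}$, and then $\theta$ with $\theta-\theta\ln\theta\le t/2$. All $q$ cells are sparse with probability at most $e^{-qtV/2}$.

*Step 3: connecting the blocks.* We use the following form of Theorem 1(b) of [20]. Let a graph on $N$ vertices have independent edges with probabilities $p_{ii'}\le A/N$, and let the largest eigenvalue of $(p_{ii'})$ be at least $1+\delta'$. For fixed $A,\delta'>0$, it has a component of at least $\delta'N/(2A)$ vertices with probability tending to 1 as $N\to\infty$. This is uniform in the matrix, because every such sequence has a convergent subsequence in the sense of [20].

Given the loops, draw independent red and blue bonds with probabilities $(1-\delta/4)\tanh J_{\omega\omega'}$ and $(\delta/4)\tanh J_{\omega\omega'}$. Their union is dominated by the percolation in (4). The *core* of a block is the largest red cluster among its tame loops.

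A block that is not subcritical contains a set of tame loops, of size between $cR^d$ and $CR^d$, whose matrix has an eigenvalue above $1+\delta$. Take $\lceil3R^d/J_*\rceil+1$ loops from one cell if possible, and all the tame loops otherwise. For large $R$, the red probabilities on this set have an eigenvalue above $1+\delta/2$. So with probability $1-o(1)$ the core is *large*, meaning that it has at least $c_2R^d$ loops for a fixed $c_2>0$.

Now take two neighboring blocks with large cores and no sparse cells. Each core has at least $cR^d$ loops in some cell. Join these two cells by a self-avoiding path of face-sharing cells within the two blocks.

Suppose that $cR^d$ tame loops have been reached in one cell of the path. Each tame loop of the next cell has a blue bond to them, independently and with probability bounded below. So $c'R^d$ loops are reached there, with probability $1-o(1)$. In the last cell, apply this to the loops of the second core. The path has bounded length, so the cores are connected with probability $1-o(1)$.

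Call a block good if it is not subcritical, has no sparse cell, has a large core, and this core is connected within the two blocks to the core of each neighbor with these three properties. Given the loops, the bond events of blocks with disjoint neighborhoods are independent.

Among $q$ bad blocks, at least a third are subcritical, or a third contain a sparse cell, or a third fail through their bonds. By the three steps, the probability that $q$ given blocks are bad is at most $[o(1)]^q$. For large $R$, facts (ii) and (iii) then give $\langle M^2\rangle\ge c|\Lambda|^2$. ∎

***Sharpness and collapse.—*** We prove Theorem 2(b). Add a field $h$ with $|h|\le\alpha/2$, so that $\alpha_\sigma=\alpha-\sigma h$. Let $\mathcal P^*(h)=\sup[\mathcal P+h(n_\uparrow-n_\downarrow)]$. The supremum is attained in the compact set $0\le n_\sigma\le n(\alpha/2)$. Uniqueness at $h=0$ therefore gives $\mathcal P^*(h)=\mathcal P_0+o(h)$.

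Use cells of volume $\Omega=(\rho R)^d$ away from the walls, with $\rho$ and $k$ now arbitrary. Let $\mathcal N_{\sigma,i}$ count the legs of tame loops of spin $\sigma$ based in cell $i$. Let $w_e$ be the infimum of $w$ between tame legs based in cells $i$ and $i+e$. Then

$$
E\ge\sum_ew_e\sum_i\mathcal N_{\uparrow,i}\,\mathcal N_{\downarrow,i+e}.
$$

The Riemann sum $W'=\Omega\sum_ew_e$ tends to $W$ as $\rho\to0$. Hölder's inequality with weights $\Omega w_e/W'$ reduces the problem to independent pairs of cells:

$$
\limsup_\Lambda\frac{\ln\mathbb Ee^{-E}}{|\Lambda|}\le\frac1\Omega\ln\mathbb E\,e^{-W'\mathcal N_\uparrow\mathcal N_\downarrow/\Omega}. \tag{14}
$$

For $y\ge0$ we have $\ln\mathbb Ee^{-y\mathcal N_\sigma}\le\Omega[p(\alpha_\sigma+y)-p(\alpha_\sigma)+\varepsilon']$, where $\varepsilon'$ is the density of loops that are not tame. Use this to average over $\mathcal N_\downarrow$. Use it again, with $y=x-\alpha_\uparrow\ge0$, to bound the probability of each value $\mathcal N_\uparrow=\Omega n(x)$. All values above $\Omega n(\alpha_\uparrow)$ together are bounded by the case $x=\alpha_\uparrow$.

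The last average in (14) is then at most a sum of $C\Omega$ terms of the form

$$
\exp\Big\{\Omega\big[p(x)+(x-\alpha_\uparrow)n(x)+p\big(\alpha_\downarrow+W'n(x)\big)-p(\alpha_\uparrow)-p(\alpha_\downarrow)+2\varepsilon'\big]\Big\}.
$$

The first three terms in the bracket equal $\mathcal P+h(n_\uparrow-n_\downarrow)$, with coupling $W'$, at $x_\uparrow=x$ and $x_\downarrow=\alpha_\downarrow+W'n(x)$. Letting $R\to\infty$, then $k\to\infty$ and $\rho\to0$, we find that the limiting pressure is at most $\mathcal P^*(h)$.

At $h=0$, an ideal trial state shows that the pressure is at least $\mathcal P_0$. Hence, for $h>0$,

$$
\limsup_{R\to\infty}\,\limsup_\Lambda\,|\Lambda|^{-1}\ln\langle e^{h|M|}\rangle=o(h).
$$

The exponential Markov inequality gives $\limsup_R\mathcal M_+\le o(h)/h$. Let $h\to0$. ∎

When $u=0$, a fully polarized gas is ideal, so the pressure is infinite for $\mu>0$. The range $z<1$ is then the whole grand-canonical phase diagram, apart from its boundary. At $g=0$, HF theory gives a normal ferromagnet for arbitrarily small $a_{\uparrow\downarrow}/\lambda$, and Theorem 1(b) excludes it.

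The discrepancy is visible in (2). On the Stoner line at $U=0$ we have $\alpha=x_0-n(x_0)/\chi(x_0)$, which is negative at weak coupling. That part of the line thus lies in the collapsed region $\mu>0$. In 3D, where $W=2a_{\uparrow\downarrow}/\lambda$, summing the two series places the sign change near $x_0=0.81$, or $a_{\uparrow\downarrow}\approx0.74\lambda$.

***Conclusions.—*** The bosonic Stoner ferromagnet exists as an equilibrium phase of a continuum gas with finite-range repulsion. For hard spheres with a small intra-spin diameter, its threshold is $z(a_{\uparrow\downarrow}/\lambda)^3\sim1$, uniformly up to $z=1$. For smooth potentials of sufficiently long range, order occurs wherever mean-field theory favors it at $z<1$.

We have not computed the constants in Theorem 1 or the range required in Theorem 2. For $u\neq0$, our proofs do not reach $\mu\ge0$, where the weak-coupling window of [1] lies when $g>0$. They also do not cover resonant zero-range interactions or the easy-plane phase proposed for inter-spin attraction.
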